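# Vertex Bisection with c components: single-exponential time and exponent c − 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Bevern, Feldmann, Sorge and Suchý showed that a balanced vertex separator of size at most $k$ that leaves exactly $c$ components can be found in time $h(c,k)\,n^{c+3}$, with $h$ doubly exponential in $k^2$. We give a deterministic algorithm with running time $2^{O(c^2k)}\,n^{\max\{3,\,c-2\}}$. We also give matching reductions. For fixed $c$, subexponential dependence on $k$ would yield a subexponential algorithm for Vertex Cover. For $c\ge5$, any smaller exponent of $n$ would beat exhaustive search for hyperclique detection and for SAT.

## 1. Introduction

A set $S\subseteq V(G)$ is a *$c$-component balanced separator* if $G-S$ has exactly $c$ components, and these can be grouped into two sides whose sizes differ by at most one. The problem *$c$-Component Vertex Bisection* asks for such a set with $|S|\le k$. We assume $c\ge2$ and $k\ge1$, as the other cases are trivial.

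### Previous results

Van Bevern, Feldmann, Sorge and Suchý [1] proved that Vertex Bisection is W[1]-hard for the parameter $(k,c)$. Their main algorithmic theorem on it [1, Theorem 5] solves the problem above in time $h(c,k)\,n^{c+3}$, where they give $h(c,k)=2^{2^{O(k^2)}c^5}$. They ask whether this can be improved and which lower bounds hold. To my knowledge it is still the best published bound.

The *edge* problem, Minimum Bisection, has advanced further. Its parameter dependence went from $2^{O(k^3)}$ [2] to $2^{O(k\log k)}$ [3]. Recently Kumabe [4] and, independently, Anand, Kipouridis and Węgrzycki [5] obtained $2^{O(k)}$. These algorithms do not control the number of components. Moreover, the decompositions in [4, 5] are specific to edge cuts. The best known constructions of vertex-unbreakable decompositions have dependence $2^{O(k\log k)}$; see [4, 5] for an overview.

### New results

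**Theorem 1.** $c$-Component Vertex Bisection can be solved deterministically in time
$$2^{O(c^2k)}\cdot n^{\max\{3,\;c-2\}}.$$

For every fixed $c$, the dependence on $k$ thus drops from doubly exponential to $2^{O(k)}$. The exponent of $n$ also drops for every $c$, and by five when $c\ge5$.

**Theorem 2.**

(a) Let $c\ge4$, $r\ge2$, $0<\varepsilon\le1$ and $k=(c-2)r$. Suppose the problem with these fixed $c$ and $k$ is solvable in time $O(n^{c-2-\varepsilon})$. Then $k$-cliques in $k$-partite $r$-uniform hypergraphs with $\nu$ vertices per part can be detected in time $O(\nu^{k-r\varepsilon})$, and $r$-SAT on $s$ variables can be solved in time $2^{(1-\varepsilon/(c-2))s}s^{O(1)}$.

(b) Let $c\ge2$ be fixed. A $2^{o(k)}n^{O(1)}$-time algorithm for the problem yields a $2^{o(\nu)}$-time algorithm for Vertex Cover on $\nu$-vertex graphs.

Under the Strong Exponential Time Hypothesis, the exponent $c-2$ is therefore optimal for every $c\ge5$, whatever the dependence on $k$. Under the Exponential Time Hypothesis (ETH) [13], the dependence $2^{O(k)}$ is optimal. Kumabe [4] reports recent manuscripts, not independently validated, that claim to refute ETH. For this reason Theorem 2 is stated as reductions. Neither theorem depends on any hypothesis. For $c\le4$ the best exponent remains open.

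### Approach and credit

We do not construct an unbreakable decomposition. We fix one canonical solution and compute, for subgraphs with small boundary, short lists that contain its restriction. Such lists can be joined, and they can also be *restricted* to smaller subgraphs. This lets us compute lists for all the overlapping regions cut off by important separators, while recursing only on a laminar family. Two components of any solution are large, so only $c-2$ regions have to be enumerated freely.

We use ideas from several sources:

- the relaxed balance condition of [1];
- the rank-based pruning of Bodlaender, Cygan, Kratsch and Nederlof [6];
- well-linked edge sets and their uncrossing, as in Korhonen [7];
- the pushing argument of Marx and Razgon [8];
- the DFS analysis of vertex failures by Kosinas [9].

All of these are proved below in the form needed. The algorithm uses only sparse certificates, maximum flow and the enumeration of important separators as black boxes.

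## 2. The canonical solution

We work on a word RAM. The symbol $\kappa$ stands for a factor $2^{O(c^2k)}$, not always the same one. We assume $n>4(k+c)$, since otherwise exhaustive search suffices.

By Nagamochi and Ibaraki [10], one can compute in linear time a spanning subgraph $G'$ with at most $(k+1)n$ edges such that $G-S$ and $G'-S$ have the same components whenever $|S|\le k$. Replace $G$ by $G'$ and add a loop at every vertex. Now $G=(V,E)$ has $m\le(k+2)n$ edges. Let $V=\{1,\dots,n\}$. For a vertex set $X$, let $N(X)$ be the set of its neighbours outside $X$, and let $N[X]=X\cup N(X)$.

For $F\subseteq E$, let $V(F)$ be the set of ends of its edges, and put
$$G_F=(V(F),F),\quad \partial F=V(F)\cap V(E\setminus F),\quad \operatorname{int}F=V(F)\setminus\partial F,\quad \lambda(F)=|\partial F|.$$
The boundary of a union, intersection or difference of $F$ and $F'$ lies in $\partial F\cup\partial F'$. The function $\lambda$ is symmetric and submodular. Hence it also satisfies $\lambda(F\setminus F')+\lambda(F'\setminus F)\le\lambda(F)+\lambda(F')$.

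We try every number $a\in\{1,\dots,c-1\}$ of components on the first side. For a labelling $f$ with values in $\{0,\dots,c\}$, let $S_f=f^{-1}(0)$, and let $w(f)$ count the vertices with labels in $\{1,\dots,a\}$. A *solution* is a labelling $f$ of $V$ such that $|S_f|\le k$, the classes $f^{-1}(1),\dots,f^{-1}(c)$ are exactly the components of $G-S_f$, and
$$|S_f|+\bigl|\,2w(f)+|S_f|-n\,\bigr|\le k+1. \tag{1}$$
The second term is the difference between the sizes of the two sides.

Every $c$-component balanced separator of size at most $k$ gives a solution for some $a$. Conversely, take a solution whose sides differ by at least two. Then $|S_f|<k$, and the larger side has more than $c$ vertices, so it has a component with at least two vertices. Move a leaf of a spanning tree of this component into $S_f$. This gives a solution with smaller difference. Repeating yields a balanced separator, so it suffices to find a solution.

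Order vertex sets $S$ first by size and then by $\sum_{v\in S}2^v$. Sets of size at most $k$ can be compared in time $k^{O(1)}$. If a solution exists, fix a solution $f^*$ whose separator $S^*$ is smallest in this order. Call its classes $C_1,\dots,C_c$. It has two properties.

**(P1)** No vertex of $S^*$ has neighbours in exactly one class. Otherwise, moving it into that class would preserve (1) and shrink $S^*$.

**(P2)** At least two classes have size at least $n/(4c)$. Indeed, by (1) each side has at least $(n-k-1)/2\ge n/4$ vertices.

## 3. Tables

A *partial solution on $F\subseteq E$* is a labelling $f$ of $V(F)$ such that:

- $|S_f|\le k$;
- no edge of $F$ joins two different positive labels;
- each component of $G_F-S_f$ that avoids $\partial F$ equals $f^{-1}(i)$ for some $i$. Such a label $i$ is called *closed*.

The restriction of a partial solution to a subset of $F$ is again a partial solution.

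The *type* of $f$ consists of $f|_{\partial F}$, the set of closed labels, $|S_f|$ and $w(f)$. The *record* of $f$ consists of its type, the set $S_f$, and the partition $\pi_f$ of $\partial F\setminus S_f$ induced by the components of $G_F-S_f$. A record is determined by its type and $S_f$.

A *list for $F$* is a set of records of partial solutions on $F$. It is a *table* if it contains the record of $f^*|_{V(F)}$. If no solution exists, every list is a table. A table for $E$ solves the problem: we look for a record that has all $c$ labels closed and satisfies (1).

**Lemma 3 (pruning).** Let $\lambda(F)=O(k)$. A list for $F$ can be reduced to $2^{O(ck)}(|F|+1)$ records without ever discarding the record of $f^*|_{V(F)}$. This takes time $\kappa(|F|+1)$ plus $\kappa$ per input record.

*Proof.* There are $2^{O(ck)}(|F|+1)$ types. Fix one, and let $I\subseteq\partial F$ be its set of positively labelled boundary vertices. Give each record a vector $x_f$ over $\mathbb F_2$, indexed by the sets $J\subseteq I$, where $x_f[J]=1$ exactly if $J$ is a union of blocks of $\pi_f$.

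Insert the records one at a time. Discard any record whose vector is a sum of vectors of present records of the same type with smaller separators. At most $2^{|I|}$ records of each type remain.

Suppose the record of $f^*|_{V(F)}$ is discarded. Let $\pi'$ be the partition of $I$ induced by the components of $G_{E\setminus F}-S^*$. Mark one vertex of $I$ for each label that occurs on $I$. Let $\varphi(x)$ be the sum of $x[J]$ over those unions $J$ of blocks of $\pi'$ that contain no marked vertex.

For $f$ of the type in question, $\varphi(x_f)\equiv2^j \pmod 2$, where $j$ is the number of unmarked blocks of the finest common coarsening $\pi_f\vee\pi'$. Each block carries a single label. So $\varphi(x_f)=1$ exactly if each label on $I$ forms one block of $\pi_f\vee\pi'$. This holds for $f^*$. By linearity it holds for some $f$ of the same type with a smaller separator.

Replace $f^*$ by $f$ on $V(F)$. Every class of the new labelling is nonempty and connected:

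- If its label occurs on $I$, then all its pieces on both sides of $\partial F$ meet $I$, and $\varphi(x_f)=1$ shows that they are connected together.
- If its label is closed in $f$, then it is closed in $f^*|_{V(F)}$ and so does not occur outside $\operatorname{int}F$.
- Otherwise its label occurs on $V(F)$ in neither labelling, and the class is unchanged.

The separator size and $w$ are unchanged. We obtain a solution whose separator precedes $S^*$, a contradiction. ∎

From now on, lists for sets with boundary $O(k)$ are always kept pruned. We use two operations.

**Join.** Let $F$ be the disjoint union of $F_1,\dots,F_r$, where $r\le c$ and all boundaries are known and have size $O(ck)$. Take partial solutions on the $F_i$ that agree on shared vertices; all shared vertices are boundary vertices. The components of the combined labelling correspond to the closed classes and to the blocks of the finest common coarsening of the boundary partitions. So the records alone determine, in time $\kappa$, whether the combination is a partial solution on $F$ and what its record is.

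Trying all tuples of records turns lists into a list, and tables into a table. Joining two pruned lists takes time $\kappa(|F_1|+1)(|F_2|+1)$.

**Restriction.** Suppose we have a pruned table for $U$. A record determines its partial solution up to a permutation of the closed labels. In time $\kappa m^2$ we can therefore *expand* the table into $\kappa m$ explicit partial solutions, which include $f^*|_{V(U)}$. Afterwards, for any $F\subseteq U$ with $\lambda(F)=O(k)$, restricting them gives a table for $F$ in time $\kappa m(|F|+1)$.

## 4. The recursion

A set $F\subseteq E$ is *well-linked* if it has no bipartition $F_1,F_2$ with both $\lambda(F_1)<\lambda(F)$ and $\lambda(F_2)<\lambda(F)$. Single edges are well-linked.

**Lemma 4.** $F$ is well-linked if and only if every partition $P,X,P'$ of $V(F)$ with no edge of $F$ between $P$ and $P'$ satisfies
$$\min\{|P\cap\partial F|,\ |P'\cap\partial F|\}\le|X\cap\operatorname{int}F|. \tag{2}$$

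*Proof.* Inequality (2) fails exactly when both $X\cup(P\cap\partial F)$ and $X\cup(P'\cap\partial F)$ have fewer than $\lambda(F)$ vertices.

Given such a partition, let $F_1$ consist of the edges of $F$ with an end in $P$, and let $F_2=F\setminus F_1$. The two sets above contain $\partial F_1$ and $\partial F_2$, respectively, so $F$ is not well-linked.

Conversely, given a bipartition $F_1,F_2$, put $X=V(F_1)\cap V(F_2)$, $P=V(F_1)\setminus X$ and $P'=V(F_2)\setminus X$. The two sets above then equal $\partial F_1$ and $\partial F_2$. ∎

**Lemma 5 (splitting).** Let $R\subseteq E$ be partitioned into well-linked parts, with $\lambda(R)\le7k$. In time $\kappa m$ we can either certify that $R$ is well-linked, or split it into two unions of parts $R_1,R_2$ with $\lambda(R_1),\lambda(R_2)<\lambda(R)$.

*Proof.* Test (2) by trying all distributions of $\partial R$ among $P,X,P'$, with $O(k)$ flow augmentations for each. A violation gives a bipartition $R_1,R_2$ with smaller boundaries.

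Consider a part $U$. As it is well-linked, we may assume by symmetry that $\lambda(U\cap R_1)\ge\lambda(U)$. Since $U\setminus R_2=U\cap R_1$,
$$\lambda(R_1\cup U)\le\lambda(R_1)+\lambda(U)-\lambda(U\cap R_1)\le\lambda(R_1),$$
$$\lambda(R_2\setminus U)\le\lambda(R_2)+\lambda(U)-\lambda(U\setminus R_2)\le\lambda(R_2).$$
So we can move all of $U$ into $R_1$. Doing this for every part takes linear time. Neither final set equals $R$, so both are nonempty. ∎

The algorithm maintains a global partition of $E$ into *parts*. Every part is well-linked, has boundary size at most $3k$, and has an expanded table. Initially the parts are the single edges. Parts change only by merging.

The procedure $\mathrm{Solve}(R)$ takes a nonempty union of parts with $\lambda(R)\le7k$ and returns a table for $R$. It merges only parts inside $R$. It uses the first case that applies.

1. If $R$ is a part, return its table.
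2. If $R$ is not well-linked, split it by Lemma 5, solve both sets, and join.
3. If $\lambda(R)\le4k$, choose a part $U\subset R$ and join its table with $\mathrm{Solve}(R\setminus U)$. Here $\lambda(R\setminus U)\le7k$.
4. Otherwise $R$ is well-linked and $\lambda(R)>4k$. Perform the *core step* of Section 5.

The algorithm calls $\mathrm{Solve}(E)$.

## 5. The core step

Put $H=G_R$ and $T=\partial R$. In this section neighbourhoods are taken in $H$. For $B\subseteq V(R)$, let $R_B$ be the set of edges of $R$ with an end in $B$. Then
$$\partial R_B\subseteq N(B)\cup(B\cap T).$$

We try every $Y\subseteq T$ with $|T\setminus Y|\le k$. The following notions depend on $Y$.

A set $B$ with $Z\subseteq B\subseteq V(R)\setminus Y$ is *$Z$-rooted* if every component of $H[B]$ meets $Z$. It is *$Z$-important* if, in addition, $|N(B)|\le k$ and no $Z$-rooted $B'\supsetneq B$ has $|N(B')|\le|N(B)|$. For $Z=\emptyset$ the only such set is $\emptyset$.

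Add a vertex $t$ adjacent to $Y$. The $Z$-important sets are then the source sides of the important $Z$–$t$ vertex separators of size at most $k$. Hence there are at most $4^k$ of them, and they can be listed in time $4^kk^{O(1)}m$ [11; 12, Chapter 8].

A *region* is a set that is $\{v\}$-important for some vertex $v$. A region is connected, and it is $\{v\}$-important for each of its vertices. Therefore:

**(R)** Each vertex lies in at most $4^k$ regions, and each edge lies in $R_D$ for at most $2\cdot4^k$ regions $D$.

All regions can be listed in time $\kappa m^2$. Each region $D$ has $\lambda(R_D)\le2k$.

### 5.1 Phase one: a table for every region

**Lemma 6.** Given a region $D$, we can find in linear time a union of parts $R^+\subseteq R$, at most $k$ further parts $U_j\subseteq R$, and a set $M$ of at most $3k$ vertices such that
$$R_D\subseteq R^+\cup\bigcup_jU_j,$$
and $M$ contains $\partial R_D$, $\partial R^+$ and every $\partial(U_j\cap R_D)$.

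*Proof.* Consider the parts $U\subseteq R$ with $V(U)\cap D\ne\emptyset$. They cover $R_D$. Put $d_U=|N(D)\cap\operatorname{int}U|$. The interiors of the parts are disjoint, so $\sum d_U\le k$.

Call $U$ *inner* if $|\partial U\setminus N[D]|\le d_U$, and *outer* otherwise. By (2), an outer part satisfies $|\partial U\cap D|\le d_U$. Let $R^+$ be the union of the inner parts, let the $U_j$ be the outer parts, and put
$$M=N(D)\cup(D\cap T)\cup\bigcup_{U\text{ inner}}(\partial U\setminus N[D])\cup\bigcup_{U\text{ outer}}(\partial U\cap D).$$
Then $|M|\le k+k+\sum d_U\le3k$, and $\partial R_D\subseteq M$.

Let $v\in\partial R^+$. It lies on the boundary of an inner part, so $v\in M$ if $v\notin D$. If $v\in D$, then $v$ has an edge outside $R$ or in an outer part. Again $v\in M$.

Let $v\in\partial(U_j\cap R_D)$. If $v\notin D$, then $v\in N(D)$. If $v\in D$, then all edges of $U_j$ at $v$ lie in $R_D$, so $v\in\partial U_j\cap D$. In both cases $v\in M$.

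Finally, an outer part whose boundary meets $D$ has $d_U\ge1$. If the boundary of a part under consideration avoids $D$, then the connected set $D$ lies in its interior and meets no other part. So there are at most $k$ outer parts. ∎

For every $Y$ and every region $D$ in turn, we do the following.

1. Apply Lemma 6 to the current partition.
2. Split $R^+$ repeatedly by Lemma 5 until all pieces are well-linked. Boundaries shrink at each split. We obtain a binary tree with at most $2^{3k}$ leaves, all of whose sets have boundary size at most $3k$.
3. For each nonempty leaf $W$, call $\mathrm{Solve}(W)$ and then make $W$ a single part. Note that $W\subsetneq R$, because $\lambda(W)\le3k<\lambda(R)$.
4. Restrict the table of each leaf $W$ to $W\cap R_D$, and join the results along the tree. All boundaries have size at most $5k$. This gives a table for $R^+\cap R_D$.
5. Restrict the table of each $U_j$ to $U_j\cap R_D$, and join these in one at a time. All boundaries lie in $M$.

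The result is a table for $R_D$. Later merges do not invalidate it, since the definition of a table does not refer to the partition.

Excluding recursive calls and the one-time expansion of new parts, a region costs time $\kappa m|R_D|$. By (R), phase one costs $\kappa m^2$.

### 5.2 Covering the solution by regions

Let $U=U_R$ be a part inside $R$ with the most edges after phase one.

Call a region *big* if it has at least $n/(4c)$ vertices. By (R) there are at most $4c\cdot4^k$ big regions for each $Y$. Choose a representative vertex in each.

A *base* is a $Z$-important set $B$ such that all components of $H[B]$ are regions, where $Z$ consists of a subset of $(T\cup\partial U)\setminus Y$ and at most $c$ representatives. There are at most $\kappa$ bases, and each has $O(k+c)$ components.

For the analysis, suppose $f^*$ exists. Apply (2) to $R$ with $X=S^*\cap V(R)$. It shows that whenever the classes are divided into two groups, one group contains at most $k$ vertices of $T$.

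Some class $C_g$ contains more than $k$ vertices of $T$. Otherwise we could collect classes one by one until they contain between $k+1$ and $2k$ vertices of $T$. Since $|T\setminus S^*|>3k$, the remaining classes would also contain more than $k$, which is impossible. Put
$$A=V(R)\setminus(S^*\cup C_g).$$
Then $|A\cap T|\le k$ and $N(A)\subseteq S^*$. In particular, the algorithm tries $Y=T\setminus A$.

**Lemma 7.** For $Y=T\setminus A$, there are a base $B$ and regions $D_1,\dots,D_r$, with $0\le r\le c-2$, such that:

- $B,D_1,\dots,D_r$ are pairwise disjoint and nonadjacent;
- each $D_j$ avoids $T\cup\partial U$;
- $A\subseteq B\cup D_1\cup\dots\cup D_r$.

*Proof.* Let $A^+$ be inclusion-maximal subject to $A\subseteq A^+\subseteq V(R)\setminus Y$ and $|N(A^+)|\le k$. We claim that any union $B$ of components of $H[A^+]$ is $Z$-important for every $Z\subseteq B$ that meets all these components.

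We have $N(B)\subseteq N(A^+)$. Suppose $B'\supsetneq B$ is $Z$-rooted with $|N(B')|\le|N(B)|$. Then $B'$ contains a vertex of $N(B)$, so $A^+\cup B'\supsetneq A^+$. Since $N(B)\subseteq N[B']$,
$$N(A^+\cup B')\subseteq\bigl(N(A^+)\setminus N(B)\bigr)\cup N(B').$$
The right side has at most $k$ vertices. This contradicts the maximality of $A^+$ and proves the claim. In particular, every component of $H[A^+]$ is a region.

Now consider only the components of $H[A^+]$ that meet $A$. If one of them avoids $T$, it contains a component of $H-S^*$ that avoids $T$, and such a component is an entire class $C_i$. So at most $c$ of them avoid $T$.

Let $B$ be the union of those that meet $T\cup\partial U$ or are big. Let $Z$ consist of $B\cap(T\cup\partial U)$ and the representatives of the big ones that avoid $T$. By the claim, $B$ is a base. Each remaining component $D_j$ contains an entire class of size less than $n/(4c)$. By (P2) there are at most $c-2$ of them. ∎

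Outside these sets, $f^*$ has a simple form. Let $O\subseteq R$. For $X\subseteq\partial O$ and a label $i\ge1$, define the *plain labelling* of $V(O)$ as follows. It is $0$ on $X$ and on every component of $G[\operatorname{int}O]$ whose neighbourhood lies in $X$. It is $i$ elsewhere.

A plain labelling with at most $k$ zeros is a partial solution with no closed label. Let $\mathrm{Plain}(O)$ be the list of the records of these partial solutions. It has at most $c\,2^{\lambda(O)}$ entries.

**Lemma 8.** If $V(O)\cap A=\emptyset$, then $\mathrm{Plain}(O)$ is a table for $O$.

*Proof.* On $V(O)$, the labelling $f^*$ takes only the values $0$ and $g$. A vertex of $S^*\cap\operatorname{int}O$ has all its $G$-neighbours in $V(O)$, so by (P1) they all lie in $S^*$.

Thus each component $K$ of $G[\operatorname{int}O]$ satisfies either $N[K]\subseteq S^*$ or $K\subseteq C_g$. In the second case $N(K)\not\subseteq S^*$. Otherwise $K=C_g$, which is impossible because $C_g$ meets $T$ and $\operatorname{int}O$ does not. So $f^*|_{V(O)}$ is the plain labelling for $X=S^*\cap\partial O$ and label $g$. ∎

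### 5.3 Phase two: a table for R

For every $Y$ and every base $B$, first compute a table for $R_B$ by joining the tables of its components one at a time. All boundaries in these joins lie in $N(B)\cup(T\setminus Y)$. Put $R'=R\setminus R_B$, so $\lambda(R')\le9k$. Collect one list for $R'$ from two sources.

**(i)** Restrict the table of $U$ to $U\cap R'$, and join it with $\mathrm{Plain}(R'\setminus U)$.

**(ii)** Consider every tuple of regions $D_1,\dots,D_r$, with $1\le r\le c-2$, such that all $D_j$ avoid $T$, the sets $B,D_1,\dots,D_r$ are pairwise disjoint and nonadjacent, and $D_1$ avoids $V(U)$. Put $O=R'\setminus\bigcup_jR_{D_j}$. Join the tables of the sets $R_{D_j}$ with $\mathrm{Plain}(O)$, inserting the results directly into the common list.

Join the pruned list for $R'$ with the table for $R_B$. Return the pruned union of the results over all $Y$ and $B$.

**Correctness.** Every record produced is the record of a partial solution. Take $Y,B,D_1,\dots,D_r$ from Lemma 7. Each $D_j$ is connected and avoids $\partial U$, so it lies in $\operatorname{int}U$ or avoids $V(U)$.

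If all $D_j$ lie in $\operatorname{int}U$, which includes the case $r=0$, then $V(R'\setminus U)$ avoids $A$. By Lemma 8, source (i) yields a table for $R'$. Otherwise, after reordering, the tuple occurs in (ii) and $V(O)$ avoids $A$. Then source (ii) yields a table for $R'$. In both cases the returned list is a table for $R$.

By induction on $|R|$, the procedure $\mathrm{Solve}$ terminates and is correct.

## 6. Running time

### 6.1 Computing plain lists quickly

In (ii) we cannot afford to inspect $O$ for each tuple. We use the following oracle, whose proof builds on [9].

**Lemma 9.** Let $\Gamma$ be a graph with $O(m)$ vertices and edges, and let $q\ge1$. After preprocessing in time $q^{O(1)}m^2$, the following query can be answered in time $2^{O(q)}$. Given a set $Q$ of at most $q$ vertices, return for each $Q'\subseteq Q$ one vertex from every component of $\Gamma-Q$ with neighbourhood $Q'$, or from $q$ such components if there are more than $q$.

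*Proof.* Number the vertices in preorder of a DFS forest. The subtree $\Delta_u$ of a vertex $u$ is an interval. Its neighbourhood consists of proper ancestors $\alpha_1(u)<\alpha_2(u)<\cdots$ of $u$, the last of which is the parent of $u$. Precompute these lists and the root of each vertex. For each ancestor–descendant pair, also precompute the child of the ancestor that leads to the descendant.

Delete $Q$ from the forest. A resulting piece is *hanging* if it is a full subtree $\Delta_u$, and *internal* otherwise. Each internal piece contains the parent of a vertex of $Q$, so there are at most $q$ of them. Each is a union of at most $q+1$ intervals, computable in time $q^{O(1)}$. All neighbours of a hanging piece lie in $Q$ or in internal pieces.

A hanging piece with all its neighbours in $Q$ is a component. To find these pieces, store for every occurring set $Q'$ of size at most $q$ the vertices $u$ with $N(\Delta_u)=Q'$. These vertices are siblings or roots, so their subtrees are disjoint and at most $q$ of them meet $Q$. Scanning $2q$ entries therefore suffices.

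Assign every other hanging piece to the internal piece that contains its smallest neighbour outside $Q$. For an internal piece $P$, let $P^+$ be $P$ together with its assigned pieces. Each $P^+$ is connected, and an edge between two such sets has an end in an internal piece. To find the remaining components and their neighbourhoods, it thus suffices to test whether $P^+$ has a neighbour in a given interval $I$. Here $I$ is an interval of another internal piece or a single vertex of $Q$.

For $P$ itself, use two-dimensional prefix sums of the adjacency matrix.

For the assigned pieces, precompute a matrix with one row for each pair $(u,i)$ with $1\le i\le\min\{q+1,|N(\Delta_u)|\}$. The row is the indicator vector of $N(\Delta_u)$, and its key is
$$\bigl(\operatorname{parent}(u),\ \{\alpha_1(u),\dots,\alpha_{i-1}(u)\},\ \alpha_i(u)\bigr).$$
Sort the rows by key and compute two-dimensional prefix sums.

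For $p\in Q$, $Q'\subseteq Q$ and an interval $J$ of $P$, the rows with keys $(p,Q',\alpha)$, $\alpha\in J$, form a range. Let $u$ be a child of a vertex of $Q$. It has exactly one row in these ranges if the smallest vertex of $N(\Delta_u)\setminus Q$ exists and lies in $P$, and it has none otherwise. Summing over the ranges and over the columns in $I$ therefore gives $\sum|N(\Delta_u)\cap I|$ over these children.

At most $q^2$ children of vertices of $Q$ have subtrees that meet $Q$. Subtract their contributions individually. The remainder is positive exactly if an assigned piece has a neighbour in $I$.

Store the keys in tries with an array of length $O(m)$ at each node, and store row offsets for every value of the last key coordinate. Each lookup then takes time $q^{O(1)}$, and the preprocessing stays within the stated bound. ∎

For each $Y$ and $B$, build this oracle for $G_{R'}$ with $q=(c+7)k$. For a tuple in (ii), query
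$$Q=\partial R'\cup\bigcup_jN(D_j).$$
The components of $G_{R'}-Q$ are $D_1,\dots,D_r$ and the components of $G[\operatorname{int}O]$. Drop the returned vertices that lie in some $D_j$, using a precomputed membership table. Since $q>k+c$, a truncated answer still lists more than $k$ components.

We now know which neighbourhoods occur among the components of $G[\operatorname{int}O]$. Together with the edges of $R'$ inside $Q$, they determine $\partial O$. Moreover,
$$|V(O)|=|V(R')|-|Q|-\sum_j|D_j|+|\partial O|.$$

Fix $X\subseteq\partial O$. Explore the returned components whose neighbourhoods lie in $X$, and reject $X$ as soon as more than $k$ zeros are found. This takes time $\kappa$, because each explored vertex has at most $q$ neighbours in $Q$. If $X$ is not rejected, we know all zeros of the plain labelling. Its boundary partition is generated by the edges of $R'$ inside $Q\setminus X$ and by the sets $Q'\setminus X$, for the occurring neighbourhoods $Q'$.

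Thus $\mathrm{Plain}(O)$ is computed in time $\kappa$ per tuple.

### 6.2 The cost of one call

The conditions on a tuple can be tested in time $\kappa$. Those involving $B$, $T$ and $U$ are precomputed for each region. Two regions $D,D'$ are disjoint and nonadjacent exactly if $D'$ avoids $N(D)$ and one fixed vertex of $D'$ lies outside $D$.

By Lemma 3, the join for a tuple costs $\kappa\prod_j|R_{D_j}|$. Since $D_1$ avoids $V(U)$, we have $R_{D_1}\subseteq R\setminus U$. By (R), for $c\ge3$ all tuples together cost at most
$$\kappa\,|R\setminus U_R|\cdot|R|^{c-3}. \tag{3}$$
For $c=2$ there are no tuples. All other work in a call, excluding recursion and the expansion of new parts, costs $\kappa m^2$.

### 6.3 Summing over all calls

Say that a call is *nontrivial* if its argument has at least two parts when the call starts. The argument of a descendant call is a proper subset of the argument of its ancestor.

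Consider two nontrivial calls, first on $R_1$ and later on $R_2$, neither of which is an ancestor of the other. If their lowest common ancestor uses case 2, then $R_1$ and $R_2$ are disjoint. Otherwise that ancestor is a core step, and $R_1$ lies inside a single part before the call on $R_2$ begins. Then $R_2$ is disjoint from $R_1$ or properly contains it.

So the arguments of the nontrivial calls are distinct sets of size at least two, and they form a laminar family. There are fewer than $m$ of them. Also, fewer than $2m$ parts ever exist. Hence all work other than (3) costs $\kappa m^3$.

It remains to sum (3). Let $R_1\subsetneq R_2$ be arguments of core steps. When $U_{R_2}$ is chosen, $R_1$ lies inside one part. This holds by phase one if the call on $R_1$ descends from the call on $R_2$, and by the argument above otherwise.

Suppose also that $R_1$ contains an edge $e\notin U_{R_2}$. Then the part containing $R_1$ differs from $U_{R_2}$ and is no larger, so $|R_1|\le|R_2|/2$. Thus, for a fixed edge $e$, the core arguments $R$ with $e\in R\setminus U_R$ form a chain whose sizes at least double at each step. For $c\ge4$ this gives
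$$\sum_R|R\setminus U_R|\,|R|^{c-3}=\sum_{e\in E}\ \sum_{R:\ e\in R\setminus U_R}|R|^{c-3}\le2m^{c-2}.$$
For $c=3$ the sum is at most $m^2$.

The total time is $\kappa(m^3+m^{c-2})$. Since $m\le(k+2)n$, Theorem 1 follows. ∎

## 7. Proof of Theorem 2

### Part (a)

Put $p=c-2$, so $k=pr$. Divide the $k$ parts of the hypergraph into $p$ groups of $r$ parts. Let
$$\Lambda=k+p+1,\qquad \omega_i=\Lambda(p+1)^i,\qquad \Omega=\sum_{i=1}^p\omega_i.$$
We may assume that $\nu$ is large compared with these constants. Build a graph as follows.

- Take the hypergraph vertices and a clique of size $k+1$ completely joined to them.
- For each group $i$ and each choice of one vertex from each of its $r$ parts, add a *selector*. This is a clique of size $\omega_i$ completely joined to the $r$ chosen vertices.
- For every $r$ vertices from distinct parts that do not form a hyperedge, add a *trap*. This is one vertex adjacent to those $r$ vertices.
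- Let $n_0$ be the number of vertices so far. Add a separate *counterweight* on $n_0-k-2\Omega$ vertices, whose edges join $k+1$ of its vertices to all its other vertices.

The graph has $O(\nu^r)$ vertices and edges. Deleting at most $k$ vertices leaves one main component, the rest of the counterweight, and one component for each surviving selector or trap whose $r$ attachment vertices were all deleted.

If $S$ is a $k$-clique of the hypergraph, it cuts off one selector per group and no trap. So there are $c$ components. The main component has $n_0-k-\Omega$ vertices, as do all the others together.

Conversely, let $S$ be a $c$-component balanced separator with $|S|\le k$. Exactly $p$ gadgets are cut off, and they have bounded size. So the main component and the counterweight lie on different sides.

Let $t$ be the total original size of the cut-off gadgets on the counterweight's side. The sides have sizes $n_0-t-s_1$ and $n_0-k-2\Omega+t-s_2$, where $s_1,s_2\ge0$ and $s_1+s_2\le k$. Balance implies $0\le t-\Omega\le k$.

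Suppose that side contains $b_0$ traps and $b_i$ selectors of group $i$. All these numbers are at most $p$, and
$$t-\Omega-b_0=\Lambda\sum_{i=1}^p(b_i-1)(p+1)^i.$$
The left side has absolute value less than $\Lambda$, so both sides vanish. Uniqueness of base-$(p+1)$ expansions gives $b_1=\dots=b_p=1$. Hence $S$ consists of one vertex from each part. These selectors account for all $p$ gadgets, so no trap is cut off. Thus $S$ is a clique.

The assumed algorithm therefore detects cliques in time $O(\nu^r+\nu^{r(p-\varepsilon)})=O(\nu^{k-r\varepsilon})$.

For $r$-SAT, pad the variables to a multiple of $k$ and divide them into $k$ equal blocks. The vertices of a part are the assignments to one block, so $\nu=O(2^{s/k})$. Assignments to $r$ distinct blocks form a hyperedge unless they falsify a clause. The $k$-cliques are exactly the satisfying assignments, which gives the claimed bound. ∎

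### Part (b)

Take a Vertex Cover instance with $\nu$ vertices, $\mu$ edges and budget $\ell\le\nu$. Put $k=\nu$, $\Lambda=\nu+1$ and $L=2(\mu+c\Lambda)$.

Create a clique $K$ of size $L+\nu-2\ell+(c-2)\Lambda-\mu$, a clique $K'$ of size $L$, and $c-2$ isolated cliques of size $\Lambda$. Each has more than $k$ vertices. For every vertex $v$ of the instance, add an edge $x_vy_v$, with $x_v$ completely joined to $K$ and $y_v$ completely joined to $K'$. For every edge $uv$ of the instance, add a trap vertex adjacent to $x_u$ and $x_v$.

Suppose there is a vertex cover $C$ of size at most $\ell$, and enlarge it to size exactly $\ell$. Delete $y_v$ for $v\in C$ and $x_v$ for $v\notin C$. This leaves $c$ components. The component of $K$ has $L+\nu-\ell+(c-2)\Lambda$ vertices, as do the others together.

Conversely, let $S$ be a $c$-component balanced separator with $|S|\le k$. If $K\setminus S$ and $K'\setminus S$ were on the same side, that side would have more than $L$ vertices and the other at most $\mu+(c-2)\Lambda$. So they are on different sides. Hence $S$ contains exactly one of $x_v,y_v$ for each $v$, and nothing else.

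The $c$ cliques lie in distinct components, so no trap is cut off. Thus $C=\{v:x_v\notin S\}$ is a vertex cover. If $j$ isolated cliques lie on the side of $K$, the difference between the sides is $2(|C|-\ell)+2j\Lambda$. This even number must be zero, so $|C|\le\ell$.

The reduction is polynomial and has $k=\nu$, which proves (b). ∎
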